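\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec,hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\les}{\lesssim}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\texttt{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{\textsc{A unit-scale convex integration scheme for dissipative Euler flows}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

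\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, for every $\beta<1/3$, the three-dimensional Euler equations have weak solutions in $C^0_t(B^\beta_{3,\infty}\cap L^{1/(1-3\beta)})$ with strictly decreasing kinetic energy. The solutions lie in $C^0_tC^\beta_x$, and their energy may be any smooth positive function of time. We use Isett's gluing and the Mikado flows of Daneri and Sz\'ekelyhidi, with three simplifications. The inductive step is performed at unit scale and has one frequency parameter. The gluing rests on a single transport estimate in a Lebesgue space. Finally, the error is allowed to be a non-symmetric matrix, so that the perturbation step needs neither an inverse divergence operator nor stationary phase.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Dissipation below the Onsager exponent}

An ideal incompressible fluid in the periodic box $\T^3=\R^3/\Z^3$ is governed by the Euler equations
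\begin{equation}\label{eq:euler}
\begin{cases}
\partial_tu+\dv(u\otimes u)+\nabla p=0\\
\dv u=0\,.
\end{cases}
\end{equation}
The kinetic energy $\frac12\int|u|^2\,dx$ of a classical solution is constant. Onsager \cite{Onsager} predicted that this remains true for weak solutions with more than a third of a derivative, and that rougher solutions can lose energy. The first prediction was confirmed in $L^3_tB^\beta_{3,\infty}$, $\beta>1/3$, by Constantin, E, and Titi \cite{CET}, after work of Eyink \cite{Eyink}. Here
\[
\|f\|_{B^\beta_{3,\infty}}=\|f\|_{L^3}+\sup_{z\neq0}|z|^{-\beta}\|f(\cdot+z)-f\|_{L^3}\,.
\]
For the second prediction, De Lellis and Sz\'ekelyhidi \cite{DS09,DS13} brought convex integration to the Euler equations. Isett \cite{Isett} reached every H\"older exponent below $1/3$ with non-conservative solutions, and Buckmaster, De Lellis, Sz\'ekelyhidi, and Vicol \cite{BDSV} shortened his argument and prescribed the energy. Other routes to the exponent $1/3$ are the intermittent scheme of Novack and Vicol \cite{NV} and the Newton--Nash scheme of Giri and Radu \cite{GR}. Our subject is the following statement, which Giri, Kwon, and Novack prove with their wavelet-inspired scheme and attribute to \cite{NV}.

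\begin{theorem}[\bf Dissipation in $L^3$-based spaces {\cite[Theorem~1.2]{GKN}}]\label{thm:besov}
Let $0<\beta<1/3$ and $T>0$. Then \eqref{eq:euler} has a weak solution $u\in C^0\big([0,T];B^\beta_{3,\infty}\cap L^{\frac1{1-3\beta}}(\T^3)\big)$ whose kinetic energy is strictly decreasing.
\end{theorem}

The space $C^\beta(\T^3)$ embeds continuously in both $B^\beta_{3,\infty}$ and $L^{1/(1-3\beta)}$. Theorem~\ref{thm:besov} therefore follows from the next statement, applied with a strictly decreasing function $e$.

\begin{theorem}[\bf Prescribed energy]\label{thm:holder}
Let $0<\beta<1/3$, let $T>0$, and let $e:[0,T]\to(0,\infty)$ be smooth. Then \eqref{eq:euler} has a weak solution $u\in C^0([0,T];C^\beta(\T^3))$ with $\int_{\T^3}|u(x,t)|^2\,dx=e(t)$ for all $t\in[0,T]$.
\end{theorem}

Theorem~\ref{thm:holder} is due to \cite{BDSV}. That paper, also presented in the survey \cite{BV}, is the simplest route to Theorem~\ref{thm:besov} that we know of, and it is the work closest to ours. Our contribution is a simpler proof. It takes from the literature only the Calder\'on--Zygmund and Sobolev inequalities and the local existence of smooth Euler flows.

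\begin{remark}[\bf Scope]
Our solutions are not intermittent. We do not obtain the additional $H^{1/2-}$ regularity of \cite{NV}, nor the local energy inequality, which is announced in \cite{GKN} and proved in its companion \cite{GKN2}. Neither is part of Theorem~\ref{thm:besov}.
\end{remark}

\subsection{The unit-scale scheme}

We work with solutions of the Euler equations forced by $\dv F$, where $F$ is a small matrix field. Before each step we magnify space and time until $\nabla u$ and $F$ are small, which turns $\T^3$ into a torus of large side $L$. In these units the step is easy to state. For any $K\geq1$, a change of size $O(1)$ in the velocity achieves
\[
|\nabla u|\les K\,,\qquad |F|\les K^{-1}\,.
\]
To repeat the step, we must shrink the unit of time by about $K$ and the unit of velocity by about $K^{1/2}$. The unit of length then shrinks by about $K^{3/2}$, so velocity scales like the cube root of length. Inside the step, the mollification length, the gluing time and the amplitude all equal $1$. The exponent $\beta$ appears only when the steps are concatenated.

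\subsection{Toolkit}

The step consists of gluing exact solutions and then adding Mikado flows. Each half is simplified by one observation.

For the gluing, we consider the matrix $Y=\nabla\Delta^{-1}(u-v)$ associated with two velocity fields. Its material derivative is an operator of order zero applied to $F$, $Y\otimes\nabla u$ and $Y\otimes\nabla v$ (Lemma~\ref{lem:potential}). This one fact gives both the stability of the exact solutions and the material derivative bound for the glued stress. Since it needs only Lipschitz bounds, we compare the exact solutions with $u$ itself. It replaces the mollified Euler--Reynolds system, the separate Schauder estimates for velocities, pressures and vector potentials, and the two commutator estimates (for mollifiers and for singular integrals) used in \cite{BDSV}.

For the perturbation, we note that gluing produces a symmetric stress whether or not $F$ is symmetric. The new error may therefore be any matrix. With this freedom, the transport, Nash and oscillation errors are \emph{exactly} divergences of explicit local expressions of size $K^{-1}$, by the identities \eqref{eq:commute} and \eqref{eq:divcurl} below. This removes the Fourier expansion of the Mikado flows and the stationary phase lemma of \cite{BDSV}, as well as the iterated inverse divergence of \cite{GKN}. It also means that we estimate only two derivatives of the amplitudes, however close $\beta$ is to $1/3$.

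The remaining ideas are borrowed. Gluing, including the use of a transport equation to control an antidivergence, is due to Isett \cite{Isett}. It was carried out in Lebesgue spaces, for the Navier--Stokes equations, in \cite{BCV}. The symmetric antidivergence $Y+Y^T$ comes from \cite{DS13}. Mikado flows and their composition with a flow map come from \cite{DaS}; see \cite{BDIS} for earlier transported phases. From \cite{BDSV} we take the bent time cutoffs which control the energy, and the form of the velocity increment. Identity \eqref{eq:divcurl} is the classical one behind the div-curl lemma, and it is already used in \cite{BDSV} to estimate vector potentials during the gluing.

\subsection{Guide to the paper}

Section~\ref{sec:induction} states the inductive proposition and deduces the theorems from it. Section~\ref{sec:gluing} contains the gluing. Sections~\ref{sec:mikado} and~\ref{sec:increment} construct the velocity increment, and Section~\ref{sec:errors} estimates the new error and the energy. Appendix~\ref{sec:appendix} collects the classical facts that we use.

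\section{Inductive proposition and proofs of the main theorems}\label{sec:induction}

In this section we formulate one step of the scheme and then iterate it.

\subsection{General notations}

For $L\geq1$ let $\T^3_L=\R^3/L\Z^3$, and let $\avg f$ be the mean of $f$ over $\T^3_L$. The spaces $L^r$ and $W^{m,r}$ are defined with Lebesgue measure, which is \emph{not} normalized, and $\|\cdot\|_r$ is the $L^r$ norm. All norms are taken in $x$, and estimates are asserted at each time under discussion. The operator $\Delta^{-1}$ acts on $f-\avg f$ and returns a function of mean zero. Our conventions for matrices are $(\nabla f)^{ij}=\partial_jf^i$, $(f\otimes g)^{ij}=f^ig^j$ and $(\dv F)^i=\partial_jF^{ij}$.

For a divergence-free field $v$ we write $D_v=\partial_t+v\cdot\nabla$. The product rule gives, for any scalar $f$ and vector field $Z$,
\begin{align}
D_v\partial_jf&=\partial_jD_vf-\partial_jv^k\,\partial_kf=\partial_jD_vf-\partial_k(f\,\partial_jv^k)\,,\label{eq:commute}\\
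(\curl Z)\cdot\nabla f&=\dv(Z\times\nabla f)\,.\label{eq:divcurl}
\end{align}

\subsection{Relaxed equations}

A \emph{relaxed solution} is a pair $(u,F)$, consisting of a smooth periodic vector field and a smooth periodic $3\times3$ matrix field, such that
\begin{equation}\label{eq:relaxed}
\partial_tu+\dv(u\otimes u)+\nabla p=\dv F\,,\qquad\dv u=0\,,\qquad\avg u=0
\end{equation}
for some smooth periodic $p$. We do not require $F$ to be symmetric.

\subsection{Inductive proposition}

The whole construction is contained in the following statement.

\begin{proposition}[\bf One step at unit scale]\label{prop:main}
Let $3<r<\infty$ and $M\geq1$. There are constants $\gamma\in(0,1)$ and $C_*\geq1$, depending only on $r$ and $M$, with the following property. Let $L\geq1$, let $(u,F)$ be a relaxed solution on $\T^3_L\times\R$, and let $E\in C^\infty(\R)$. Assume that
\begin{equation}\label{eq:hyp}
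\|\nabla u\|_\infty+\|F\|_\infty\leq\gamma L^{-3/r}\,,\qquad1\leq E-\avg{|u|^2}\leq M\,,\qquad|E'|\leq1\,.
\end{equation}
Then for every $K\geq1$ there is a relaxed solution $(u^+,F^+)$ on $\T^3_L\times\R$ such that
\begin{equation}\label{eq:conclusion}
\|u^+-u\|_\infty\leq C_*\,,\qquad\|\nabla u^+\|_\infty\leq C_*K\,,\qquad\|F^+\|_\infty+\big|E-\avg{|u^+|^2}\big|\leq C_*K^{-1}\,.
\end{equation}
\end{proposition}

\subsection{Parameters and iteration}

We now show that the proposition implies Theorem~\ref{thm:holder}, and hence Theorem~\ref{thm:besov}.

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Extend $e$ to a smooth function on $\R$ such that $\inf e>0$ and $e$, $e'$ are bounded.

\step{Step 1: Parameters.} We make the following choices, in order.
\begin{enumerate}[(i)]
\item Fix $\alpha\in(\beta,1/3)$, and then $b>1$ so close to $1$ that $\nu:=\alpha(1-\beta)-b\beta(1-\alpha)>0$.
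\item Fix $r>3$ so large that $3b/r<(b-1)(1/3-\alpha)$.
\item Set $h_0=(\frac12\inf e)^{1/2}$ and $M=4\sup e/\inf e$, and take $\gamma$ and $C_*$ from Proposition~\ref{prop:main}.
\item Given $\ell_0\in(0,1)$, define units of length, velocity and time, and the ratio of consecutive lengths, by
\[
\ell_q=\ell_0^{(b^q)}\,,\qquad h_q=h_0(\ell_q/\ell_0)^\alpha\,,\qquad\tau_q=\ell_q/h_q\,,\qquad\kappa_q=\ell_q/\ell_{q+1}=\ell_q^{1-b}\,.
\]
Take $\ell_0$ so small that, for all $q\geq0$,
\begin{equation}\label{eq:parameters}
\ell_0\sup|e'|\leq h_0^3\,,\qquad\kappa_q^{2\alpha}\geq3\,,\qquad2C_*\kappa_q^{\alpha-1/3}\leq\gamma\ell_{q+1}^{3/r}\,.
\end{equation}
The last inequality can be arranged because of (ii).
\end{enumerate}

\step{Step 2: Induction.} We construct relaxed solutions $(u_q,F_q)$ on $\T^3\times\R$ with
\begin{equation}\label{eq:inductive}
\tau_q\|\nabla u_q\|_\infty+h_q^{-2}\|F_q\|_\infty\leq\gamma\ell_q^{3/r}\,,\qquad2h_q^2\leq e-\avg{|u_q|^2}\leq Mh_q^2\,.
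\end{equation}
For $q=0$ we take $(u_0,F_0)=(0,0)$. Given $(u_q,F_q)$, set $L=\ell_q^{-1}$ and
\[
u(x,t)=\frac{u_q(\ell_qx,\tau_qt)}{h_q}\,,\qquad F(x,t)=\frac{F_q(\ell_qx,\tau_qt)}{h_q^2}\,,\qquad E(t)=\frac{e(\tau_qt)-3h_{q+1}^2}{h_q^2}\,.
\]
Then $(u,F)$ is a relaxed solution on $\T^3_L\times\R$. The first two conditions in \eqref{eq:hyp} follow from \eqref{eq:inductive} and $3h_{q+1}^2\leq h_q^2$. The third holds because $\tau_qh_q^{-2}=\ell_qh_q^{-3}\leq\ell_0h_0^{-3}$.

Apply Proposition~\ref{prop:main} with $K=\kappa_q^{2/3}$, and undo the scaling to obtain $(u_{q+1},F_{q+1})$. Since $\tau_{q+1}=\kappa_q^{\alpha-1}\tau_q$ and $h_{q+1}=\kappa_q^{-\alpha}h_q$, the bounds \eqref{eq:conclusion} become $\|u_{q+1}-u_q\|_\infty\leq C_*h_q$ and
\[
\tau_{q+1}\|\nabla u_{q+1}\|_\infty\leq C_*\kappa_q^{\alpha-1/3}\,,\qquad
\frac{\|F_{q+1}\|_\infty+\big|e-3h_{q+1}^2-\avg{|u_{q+1}|^2}\big|}{h_{q+1}^2}\leq C_*\kappa_q^{2(\alpha-1/3)}\,.
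\]
By \eqref{eq:parameters}, both right-hand sides are at most $\frac12\gamma\ell_{q+1}^{3/r}\leq1$. As $M\geq4$, this gives \eqref{eq:inductive} at level $q+1$.

\step{Step 3: Convergence.} We have $\|\nabla(u_{q+1}-u_q)\|_\infty\leq2\tau_{q+1}^{-1}$. By interpolation,
\[
\|u_{q+1}-u_q\|_{C^\beta}\leq C\big(h_q+h_q^{1-\beta}\tau_{q+1}^{-\beta}\big)\leq C'\ell_q^{\nu}\,,
\]
with constants independent of $q$ and $t$. Thus $u_q$ converges in $C^0([0,T];C^\beta)$. Since $F_q\to0$ uniformly, testing \eqref{eq:relaxed} against divergence-free fields shows that the limit is a weak solution of \eqref{eq:euler}. By \eqref{eq:inductive}, its squared $L^2$ norm is $e(t)$.
\end{proof}

The rest of the paper proves Proposition~\ref{prop:main}. From now on, the constants in $\les$ and $O(\cdot)$ depend only on $r$ and $M$. In particular, they do not depend on $L$, $K$ or $\gamma$. We will require finitely many times that $\gamma$ be small in terms of these constants.

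\section{Mollification and gluing}\label{sec:gluing}

In this section we replace $(u,F)$ by a relaxed solution whose stress is symmetric, smooth at unit scale, and confined to short time intervals.

\subsection{A transport estimate for the potential}

We will use the next lemma twice, once with $m=0$ and once with $m=2$.

\begin{lemma}[\bf Material derivative of the potential]\label{lem:potential}
Let $(u,F)$ and $(v,0)$ be relaxed solutions on $\T^3_L$ over a common time interval, and let $Y=\nabla\Delta^{-1}(u-v)$. Then
\begin{equation}\label{eq:antidiv}
u-v=\dv Y=\dv(Y+Y^T)\,,
\end{equation}
and for $0\leq m\leq2$,
\begin{equation}\label{eq:potential}
\|D_vY\|_{W^{m,r}}\les\|F\|_{W^{m,r}}+\big(\|\nabla u\|_{C^m}+\|\nabla v\|_{C^m}\big)\|Y\|_{W^{m,r}}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $d=u-v$, $y=\Delta^{-1}d$ and $z=D_vy$. Then $\Delta y=d$ and $\tr Y=\dv y=0$, which gives \eqref{eq:antidiv}. We write $X*X'$ for any bilinear expression in $X$ and $X'$ with universal constant coefficients. The first equality in \eqref{eq:commute} and its trace give
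\begin{equation}\label{eq:DY}
D_vY=\nabla z+Y*\nabla v\,,\qquad\dv z=Y*\nabla v\,.
\end{equation}
Subtracting the equations for $u$ and $v$, we find a scalar $\pi$ such that
\[
D_vd+d\cdot\nabla u+\nabla\pi=\dv F\,.
\]
Since $d=\dv Y$, the second equality in \eqref{eq:commute} and \eqref{eq:DY} give $D_vd=\Delta z+\dv(Y*\nabla v)$. Since $d=\curl(-\curl y)$, identity \eqref{eq:divcurl} gives $d\cdot\nabla u=\dv(Y*\nabla u)$. Hence
\[
\Delta z+\nabla\pi=\dv G\,,\qquad G=F+Y*\nabla u+Y*\nabla v\,.
\]
Taking the divergence shows that $\pi=\Delta^{-1}\dv\dv G-\dv z$, up to a function of time. Therefore
\[
\nabla z=\nabla\Delta^{-1}\dv G-\nabla^2\Delta^{-1}\big(\Delta^{-1}\dv\dv G-\dv z\big)\,.
\]
The operators $\partial_i\partial_j\Delta^{-1}$ are bounded on $W^{m,r}$ by \eqref{eq:CZ}. Together with \eqref{eq:DY}, this proves \eqref{eq:potential}.
\end{proof}

\subsection{The glued velocity}

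For $n\in\Z$ we set $t_n=n+\frac12$.

\begin{proposition}[\bf Gluing]\label{prop:gluing}
Let $(u,F)$ be as in Proposition~\ref{prop:main}, with $\gamma$ sufficiently small. There is a relaxed solution $(v,S)$ on $\T^3_L\times\R$ such that $S$ is symmetric and trace-free, $S$ vanishes unless $|t-t_n|\leq\frac18$ for some $n$, and
\begin{align}
\|\nabla v\|_{C^2}+\|S\|_{C^2}+\|D_vS\|_\infty&\les\gamma\,,\label{eq:glued}\\
\|u-v\|_\infty+\big|\avg{|u|^2}-\avg{|v|^2}\big|&\les\gamma\,.\label{eq:close}
\end{align}
\end{proposition}

\begin{proof}
The torus has volume $L^3$, so \eqref{eq:hyp} gives $\|\nabla u\|_r+\|F\|_r\leq\gamma$, as well as $\|\nabla u\|_\infty\leq\gamma$.

\step{Step 1: Exact solutions.} Let $v_n$ be the solution of \eqref{eq:euler} with $v_n(n)=e^\Delta u(n)$, where $e^{s\Delta}$ is the heat semigroup. This is convolution with a Gaussian, so Young's inequality gives $\|\nabla v_n(n)\|_{W^{3,r}}\les\gamma$. By Lemma~\ref{lem:local} and \eqref{eq:sobolev}, $v_n$ exists for $|t-n|\leq1$, and on that interval
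\begin{equation}\label{eq:vn}
\|\nabla v_n\|_{C^2}\les\|\nabla v_n\|_{W^{3,r}}\les\gamma\,.
\end{equation}

\step{Step 2: Comparison with $u$.} Let $Y_n=\nabla\Delta^{-1}(u-v_n)$. At time $n$ we have
\[
Y_n(n)=-\int_0^1e^{s\Delta}\nabla u(n)\,ds\,,\qquad\text{so that}\qquad\|Y_n(n)\|_r\leq\gamma\,.
\]
Lemma~\ref{lem:potential} with $m=0$ gives $\|D_{v_n}Y_n\|_r\les\gamma+\gamma\|Y_n\|_r$. By \eqref{eq:transport} and Gr\"onwall's inequality, $\|Y_n\|_r\les\gamma$ for $|t-n|\leq1$. Moreover $\|\nabla^2Y_n\|_r\les\|\nabla(u-v_n)\|_r\les\gamma$ by \eqref{eq:CZ}. Hence \eqref{eq:sobolev} yields
\begin{equation}\label{eq:Yn}
\|Y_n\|_{C^1}\les\|Y_n\|_{W^{2,r}}\les\gamma\qquad\text{for }|t-n|\leq1\,.
\end{equation}

\step{Step 3: Comparison of neighbors.} For $t\in[n,n+1]$ let
\[
d=v_{n+1}-v_n\,,\qquad Y=\nabla\Delta^{-1}d=Y_n-Y_{n+1}\,.
\]
We have $\|Y\|_{W^{2,r}}\les\gamma$ by \eqref{eq:Yn}, and $\|\nabla^2Y\|_{W^{3,r}}\les\|\nabla d\|_{W^{3,r}}\les\gamma$ by \eqref{eq:CZ} and \eqref{eq:vn}. Lemma~\ref{lem:potential} with $m=2$, applied to $(v_{n+1},0)$ and $(v_n,0)$, gives $\|D_{v_n}Y\|_{W^{2,r}}\les\gamma$. By \eqref{eq:sobolev},
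\begin{equation}\label{eq:Y}
\|Y\|_{C^3}+\|d\|_{C^2}+\|D_{v_n}Y\|_{C^1}\les\gamma\,.
\end{equation}

\step{Step 4: Gluing.} Fix a smooth function $\chi_0:\R\to[0,1]$ which equals $0$ on $(-\infty,\frac38]$ and $1$ on $[\frac58,\infty)$. For $t\in[n,n+1]$ put $\chi=\chi_0(t-n)$ and
\[
v=(1-\chi)v_n+\chi v_{n+1}=v_n+\chi d\,.
\]
Since $v=v_n$ near $t=n$, this defines a smooth field for all $t\in\R$. If $p_n$ denotes the pressure of $v_n$, then
\[
\partial_tv+\dv(v\otimes v)+\nabla\big((1-\chi)p_n+\chi p_{n+1}\big)=\chi'd-\chi(1-\chi)\dv(d\otimes d)\,.
\]
We let $S$ be the trace-free part of
\[
\chi'(Y+Y^T)-\chi(1-\chi)\,d\otimes d
\]
and absorb the trace in the pressure. By \eqref{eq:antidiv}, $(v,S)$ is a relaxed solution, and $S$ has the required symmetry and support.

Since $D_vY=D_{v_n}Y+\chi d\cdot\nabla Y$, estimate \eqref{eq:Y} gives $\|D_vY\|_{C^1}\les\gamma$. Then $d=\dv Y$ and \eqref{eq:commute} give $\|D_vd\|_\infty\les\gamma$. These two bounds, together with \eqref{eq:vn} and \eqref{eq:Y}, prove \eqref{eq:glued}. Finally, $u-v=\dv\bar Y$ with $\bar Y=(1-\chi)Y_n+\chi Y_{n+1}$, and so
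\[
\avg{|u|^2}-\avg{|v|^2}=-\avg{\bar Y:\nabla(u+v)}\,.
\]
Thus \eqref{eq:close} follows from \eqref{eq:Yn}.
\end{proof}

\section{Mikado flows and cutoffs}\label{sec:mikado}

In this section we prepare the building blocks, transport them by the glued velocity $v$, and separate them in space-time. Replacing $K$ by $\lceil KL\rceil/L\in[K,2K]$, we may assume that $KL$ is an integer.

\subsection{Mikado flows}

Let $\Xi$ consist of the six vectors $e_i\pm e_j$ with $1\leq i<j\leq3$. For a symmetric matrix $R$ and $\{i,j,k\}=\{1,2,3\}$, set
\[
c_{e_i\pm e_j}(R)=\tfrac14(R^{ii}+R^{jj}-R^{kk})\pm\tfrac12R^{ij}\qquad\text{(no summation)}\,.
\]
The functions $c_\xi$ are linear, and comparing entries shows that
\begin{equation}\label{eq:geometric}
R=\sum_{\xi\in\Xi}c_\xi(R)\,\xi\otimes\xi\,,\qquad c_\xi(\Id)=\tfrac14\,.
\end{equation}

\begin{lemma}[\bf Mikado flows with two potentials]\label{lem:mikado}
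There are smooth functions $\psi_\xi$ on $\T^3$, $\xi\in\Xi$, with pairwise disjoint supports, and smooth vector fields $U_\xi,V_\xi$ on $\T^3$, such that
\[
\curl U_\xi=\psi_\xi\,\xi\,,\qquad\curl V_\xi=(\psi_\xi^2-1)\,\xi\,.
\]
\end{lemma}

\begin{proof}
Each line $x_\xi+\R\xi$ is a closed curve in $\T^3$. Two of them meet only if $x_\xi-x_{\xi'}$ lies in the null set $\R\xi+\R\xi'+\Z^3$, so we can choose the six curves to be disjoint. Let $\psi_\xi$ be a smooth function of the distance to the corresponding curve, supported in a thin tube around it, with $\avg{\psi_\xi}=0$ and $\avg{\psi_\xi^2}=1$. Then $\xi\cdot\nabla\psi_\xi=0$. Hence $\psi_\xi\xi$ and $(\psi_\xi^2-1)\xi$ are divergence-free with mean zero, and any such field $W$ is the curl of $-\Delta^{-1}\curl W$.
\end{proof}

\subsection{Flow maps}

For $|t-t_n|\leq1$ let $\Phi_n$ solve $D_v\Phi_n=0$ with $\Phi_n(x,t_n)=x$, and let $A_n=\nabla\Phi_n$. By \eqref{eq:glued} and Lemma~\ref{lem:flow},
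\begin{equation}\label{eq:A}
\det A_n=1\,,\qquad\|A_n-\Id\|_{C^2}+\|D_vA_n\|_\infty\les\gamma\,.
\end{equation}
We define
\[
\psi_{n,\xi}=\psi_\xi(K\Phi_n)\,,\quad\zeta_{n,\xi}=A_n^{-1}\xi\,,\quad U_{n,\xi}=K^{-1}A_n^TU_\xi(K\Phi_n)\,,\quad V_{n,\xi}=K^{-1}A_n^TV_\xi(K\Phi_n)\,.
\]
These are functions on $\T^3_L$, because $\Phi_n-x$ is periodic and $KL\in\Z$.

\begin{lemma}[\bf Transported potentials]\label{lem:transported}
For $|t-t_n|\leq1$ we have
\begin{equation}\label{eq:curls}
\curl U_{n,\xi}=\psi_{n,\xi}\,\zeta_{n,\xi}\,,\qquad\curl V_{n,\xi}=(\psi_{n,\xi}^2-1)\,\zeta_{n,\xi}\,,
\end{equation}
and, for $k=0,1,2$,
\begin{equation}\label{eq:UV}
\|U_{n,\xi}\|_{C^k}\les K^{k-1}\,,\qquad\|D_vU_{n,\xi}\|_\infty+\|V_{n,\xi}\|_\infty\les K^{-1}\,,\qquad\|\zeta_{n,\xi}\|_{C^1}\les1\,.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $n$ on $\Phi_n$ and $A_n$. Since $U_{n,\xi}=K^{-1}U^j_\xi(K\Phi)\nabla\Phi^j$, its curl is $(\partial_iU_\xi^j)(K\Phi)\,\nabla\Phi^i\times\nabla\Phi^j$. Since $\det A=1$, Cramer's rule gives $\nabla\Phi^i\times\nabla\Phi^j=\epsilon_{ijk}A^{-1}e_k$. Hence $\curl U_{n,\xi}=A^{-1}(\curl U_\xi)(K\Phi)$. The same computation applies to $V_{n,\xi}$, and \eqref{eq:curls} follows. The bounds follow from \eqref{eq:A}, the chain rule, and $D_v[U_\xi(K\Phi)]=0$.
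\end{proof}

\subsection{Cutoffs}

Mikado flows carried by different flow maps must not meet, yet some of them must be present at every time in order to supply energy. As in \cite{BDSV}, we achieve both by bending the time slabs. Fix $\theta\in C_c^\infty((-\frac12,\frac12))$ with $0\leq\theta\leq1$ and $\theta=1$ on $[-\frac38,\frac38]$, and set
\[
\eta_n(x,t)=\theta\Big(t-t_n-\tfrac14\sin\frac{2\pi x_1}L\Big)\,,\qquad\mu(t)=\sum_n\avg{\eta_n^2}\,.
\]

\begin{lemma}[\bf Properties of the cutoffs]\label{lem:cutoffs}
The functions $\eta_n$ have pairwise disjoint supports, and $\eta_n=0$ for $|t-t_n|\geq\frac34$. Moreover,
\[
\sum_n\eta_n^2\,S=S\,,\qquad\tfrac13\leq\mu\leq1\,,\qquad\|\eta_n\|_{C^2}+\|D_v\eta_n\|_\infty+|\mu'|\les1\,.
\]
\end{lemma}

\begin{proof}
The support properties follow from those of $\theta$, and they imply $\mu\leq1$. For $|t-t_n|\leq\frac18$ we have $\eta_n\equiv1$, which gives the identity for $S$. Given $t$, choose $n$ with $|t-t_n|\leq\frac12$. If $t\geq t_n$, then $\eta_n=1$ wherever $\sin(2\pi x_1/L)\geq\frac12$, which is a third of the torus. The case $t\leq t_n$ is symmetric, so $\mu\geq\frac13$. Among the derivatives, only the term $v\cdot\nabla\eta_n$ needs comment. It is bounded because $|\nabla\eta_n|\les L^{-1}$, while $\avg v=0$ implies $\|v\|_\infty\les L\|\nabla v\|_\infty\les L$.
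\end{proof}

\section{Velocity increment}\label{sec:increment}

In this section we define the new velocity and prove the first two bounds in \eqref{eq:conclusion}.

\subsection{Amplitudes}

The energy still to be added is measured by
\begin{equation}\label{eq:rho}
\rho(t)=\frac{E(t)-\avg{|v|^2}(t)}{3\mu(t)}\,.
\end{equation}
For small $\gamma$, \eqref{eq:hyp} and \eqref{eq:close} give $\frac16\leq\rho\leq M+1$. The equation for $v$ gives $\frac d{dt}\avg{|v|^2}=-2\avg{S:\nabla v}=O(1)$, and so $|\rho'|\les1$. By \eqref{eq:glued}, \eqref{eq:geometric} and \eqref{eq:A},
\[
c_\xi\big(A_n(\rho\,\Id-S)A_n^T\big)=\tfrac14\rho+O(\gamma)\geq\tfrac1{48}\qquad\text{for }|t-t_n|\leq1\,,
\]
provided that $\gamma$ is small. This is our last requirement on $\gamma$. The amplitudes
\[
a_{n,\xi}=\eta_n\Big[c_\xi\big(A_n(\rho\,\Id-S)A_n^T\big)\Big]^{1/2}\,,
\]
extended by zero to all times, are therefore smooth. From \eqref{eq:glued}, \eqref{eq:A} and Lemma~\ref{lem:cutoffs} we obtain
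\begin{equation}\label{eq:a}
\|a_{n,\xi}\|_{C^2}+\|D_va_{n,\xi}\|_\infty\les1\,.
\end{equation}
By \eqref{eq:geometric} we have $\sum_\xi a_{n,\xi}^2\,\zeta_{n,\xi}\otimes\zeta_{n,\xi}=\eta_n^2(\rho\,\Id-S)$. Summing over $n$ gives
\begin{equation}\label{eq:cancel}
\sum_{n,\xi}a_{n,\xi}^2\,\zeta_{n,\xi}\otimes\zeta_{n,\xi}=P\,\Id-S\,,\qquad P:=\rho\sum_n\eta_n^2\,.
\end{equation}

\subsection{Definition of the increment and estimates}

We set
\[
Z=\sum_{n,\xi}a_{n,\xi}U_{n,\xi}\,,\qquad w=\curl Z\,,\qquad u^+=v+w\,.
\]
At each time, at most two values of $n$ contribute. The field $u^+$ is smooth, divergence-free and of mean zero. By \eqref{eq:curls}, $w=w^{(p)}+w^{(c)}$, where
\[
w^{(p)}=\sum_{n,\xi}a_{n,\xi}\,\psi_{n,\xi}\,\zeta_{n,\xi}\,,\qquad w^{(c)}=\sum_{n,\xi}\nabla a_{n,\xi}\times U_{n,\xi}\,.
\]
Estimates \eqref{eq:UV} and \eqref{eq:a} give
\begin{equation}\label{eq:w}
\|Z\|_\infty+\|D_vZ\|_\infty+\|w^{(c)}\|_\infty\les K^{-1}\,,\qquad\|w^{(p)}\|_\infty\les1\,,\qquad\|\nabla w\|_\infty\les K\,.
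\end{equation}
Together with Proposition~\ref{prop:gluing}, this shows that $\|u^+-u\|_\infty\les1$ and $\|\nabla u^+\|_\infty\les K$.

\section{Error estimates}\label{sec:errors}

In this section we prove the last bound in \eqref{eq:conclusion}. We write $O(K^{-1})$ for a smooth periodic scalar or matrix field whose supremum norm is $\les K^{-1}$.

\subsection{The quadratic term}

The summands of $w^{(p)}$ have disjoint supports. This follows from Lemma~\ref{lem:cutoffs} when the indices $n$ differ, and from Lemma~\ref{lem:mikado} when they agree. Writing $\psi_{n,\xi}^2=1+(\psi_{n,\xi}^2-1)$ and using \eqref{eq:curls}, \eqref{eq:cancel} and \eqref{eq:w}, we find
\begin{equation}\label{eq:quadratic}
S+w\otimes w=P\,\Id+\sum_{n,\xi}f_{n,\xi}\otimes\curl V_{n,\xi}+O(K^{-1})\,,\qquad f_{n,\xi}:=a_{n,\xi}^2\,\zeta_{n,\xi}\,.
\end{equation}
Here $\|f_{n,\xi}\|_{C^1}\les1$, by \eqref{eq:UV} and \eqref{eq:a}.

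\subsection{Transport, Nash and oscillation errors}

If $p$ is the pressure of $(v,S)$, then
\[
\partial_tu^++\dv(u^+\otimes u^+)+\nabla p=D_vw+w\cdot\nabla v+\dv(S+w\otimes w)\,.
\]
By \eqref{eq:commute} and \eqref{eq:divcurl}, the $i$-th components of the transport, Nash and oscillation errors are
\begin{align*}
D_vw^i&=\epsilon_{ijk}\big[\partial_j(D_vZ^k)-\partial_l(Z^k\,\partial_jv^l)\big]\,,\\
w\cdot\nabla v^i&=\dv\big(Z\times\nabla v^i\big)\,,\\
\dv\big(f^i_{n,\xi}\curl V_{n,\xi}\big)&=(\curl V_{n,\xi})\cdot\nabla f^i_{n,\xi}=\dv\big(V_{n,\xi}\times\nabla f^i_{n,\xi}\big)\,.
\end{align*}
By \eqref{eq:glued}, \eqref{eq:UV} and \eqref{eq:w}, each of these errors is the divergence of a matrix of size $O(K^{-1})$. Let $F^+$ be the sum of these matrices and of the remainder in \eqref{eq:quadratic}. Then $(u^+,F^+)$ is a relaxed solution with pressure $p-P$, and $\|F^+\|_\infty\les K^{-1}$.

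\subsection{Energy}

We take the mean of the trace of \eqref{eq:quadratic} and integrate by parts. Since $\tr S=0$, this gives
\[
\avg{|w|^2}=3\rho\mu+\sum_{n,\xi}\avg{V_{n,\xi}\cdot\curl f_{n,\xi}}+O(K^{-1})=E-\avg{|v|^2}+O(K^{-1})\,,
\]
where we used \eqref{eq:rho} in the last step. Similarly, $\avg{v\cdot w}=\avg{Z\cdot\curl v}=O(K^{-1})$. Hence $\avg{|u^+|^2}=E+O(K^{-1})$. This completes the proof of Proposition~\ref{prop:main}. \qed

\appendix
\section{Appendix and toolkit}\label{sec:appendix}

We record here the classical facts used above, with constants that do not depend on $L\geq1$. Throughout, $3<r<\infty$.

\subsection{Standard inequalities}

For smooth $f$ on $\T^3_L$,
\begin{gather}
\|\partial_i\partial_j\Delta^{-1}f\|_r\les\|f\|_r\,,\label{eq:CZ}\\
\|f\|_\infty\les\|f\|_{W^{1,r}}\,,\qquad\|\nabla f\|_r\les\|f\|_r+\|\nabla^2f\|_r\,.\label{eq:sobolev}
\end{gather}
Estimate \eqref{eq:CZ} is the periodic Calder\'on--Zygmund inequality \cite{Grafakos}, and it is invariant under dilations. The Sobolev and interpolation inequalities \eqref{eq:sobolev} hold on a unit cube \cite{AF}. They pass to $\T^3_L$ because it can be covered by unit cubes with overlap at most $8$.

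If $v$ is smooth and divergence-free, then its flow preserves measure. Integrating along trajectories therefore gives
\begin{equation}\label{eq:transport}
\|f(t)\|_s\leq\|f(t_*)\|_s+\Big|\int_{t_*}^t\|D_vf(t')\|_s\,dt'\Big|\,,\qquad1\leq s\leq\infty\,.
\end{equation}

\subsection{Smooth Euler flows and flow maps}

We use the local existence theorem in the following form (see \cite{BKM} and \cite[Chapter~3]{MB}). Smooth, periodic, divergence-free data generate a smooth solution of \eqref{eq:euler} with constant mean, forward and backward in time, and this solution continues for as long as $\|\nabla v\|_\infty$ stays bounded.

\begin{lemma}[\bf Existence for unit time]\label{lem:local}
There is $\varepsilon_0>0$, depending only on $r$, such that the following holds. If $v(0)$ is smooth and divergence-free on $\T^3_L$ and $\|\nabla v(0)\|_{W^{3,r}}\leq\varepsilon\leq\varepsilon_0$, then the solution $v$ of \eqref{eq:euler} exists for $|t|\leq1$ and satisfies $\|\nabla v\|_{W^{3,r}}\les\varepsilon$ there.
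\end{lemma}

\begin{proof}
Let $\omega=\curl v$ and $N=\sum_{|\sigma|\leq3}\|\partial^\sigma\omega\|_r$. Since $\nabla v=-\nabla\Delta^{-1}\curl\omega$, we have $\|\nabla v\|_{C^2}\les\|\nabla v\|_{W^{3,r}}\les N$. Differentiate the vorticity equation $D_v\omega=\omega\cdot\nabla v$. For $|\sigma|\leq3$, this expresses $D_v\partial^\sigma\omega$ as a sum of products of a derivative of $\nabla v$ and a derivative of $\omega$, whose orders add up to $|\sigma|$. One of the two factors has order at most $1$, and we estimate it in $L^\infty$. Thus $\|D_v\partial^\sigma\omega\|_r\les N^2$, and \eqref{eq:transport} gives
\[
N(t)\leq C\varepsilon+C\Big|\int_0^tN^2\,dt'\Big|\,.
\]
If $\varepsilon_0$ is small, a continuity argument gives $N\leq2C\varepsilon$ for as long as the solution exists and $|t|\leq1$. The continuation criterion finishes the proof.
\end{proof}

\begin{lemma}[\bf Deformation bounds]\label{lem:flow}
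Let $v$ be smooth and divergence-free on $\T^3_L\times\R$, with $\|\nabla v\|_{C^2}\leq\varepsilon\leq1$. Let $D_v\Phi=0$ with $\Phi(x,t_*)=x$, and let $A=\nabla\Phi$. Then $\det A=1$, and $\|A-\Id\|_{C^2}+\|D_vA\|_\infty\les\varepsilon$ for $|t-t_*|\leq1$.
\end{lemma}

\begin{proof}
The map $\Phi$ is the inverse of the volume-preserving flow of $v$, so $\det A=1$. By \eqref{eq:commute}, $D_vA=-A\nabla v$. Differentiating this equation gives $\|D_v\partial^\sigma(A-\Id)\|_\infty\les\varepsilon(1+\|A-\Id\|_{C^2})$ for $|\sigma|\leq2$. The claim follows from \eqref{eq:transport} and Gr\"onwall's inequality.
\end{proof}

\end{document}
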